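\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Tangent balls and stationary sets]{Tangent balls and stationary sets of the mean curvature flow with forcing: a proof by calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fusco, Julin and Morini proved that a flat flow of the planar mean curvature equation with bounded forcing instantly joins two tangent disks by a neck. We give a short proof, which applies the divergence theorem to one explicit family of dumbbells and needs no regularity theory. It works in every dimension and improves the lower bound on the radius of the neck from order $t$ to order $t^{1/3}$. We also give short proofs of their results on stationary sets and long time limits in the plane.
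\end{abstract}

\maketitle

\section{Introduction}

A hypersurface moving by mean curvature may become singular, and there are several ways to continue its motion. One can use varifolds \cite{Bra}, level sets \cite{CGG,ES}, or the limits of a variational time discretization, which are called flat flows \cite{ATW,LS}. When the level-set solution fattens, more than one evolution of the initial set is admissible, and it is natural to ask which one the discretization produces.

We consider flat flows, defined in Section~\ref{sec2}, for the equation
\begin{equation}\label{flow}
V_t=-H_{E_t}+f(t)\qquad\text{on }\pa E_t .
\end{equation}
Here $V_t$ is the outer normal velocity, $H_{E_t}$ is the sum of the principal curvatures, and $f$ is a measurable function with
\begin{equation}\label{f1}
|f(t)|\le C_0\qquad\text{for all }t\ge0 .
\end{equation}
Fusco, Julin and Morini \cite{FJM} studied the planar case. Their central result concerns two tangent disks, and they also described the stationary sets and the long time behavior. Our purpose is to simplify the proofs. No result of \cite{FJM}, or of its sequel \cite{JN}, is used.

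\subsection{The neck between tangent balls}
The level-set solution starting from two tangent balls fattens at once \cite{BP,GK}. A selection by small random forcing was studied in \cite{DLN}. Our main theorem says that a flat flow always joins the balls.

\begin{theorem}\label{thm1}
Let $n\ge2$, assume \eqref{f1}, and let $E_0\subset\R^n$ be a bounded set of finite perimeter containing $B_r(re_1)\cup B_r(-re_1)$. There are $\delta,c>0$, depending only on $n$, $r$ and $C_0$, with the following property. If $(E_t)_t$ is a flat flow of \eqref{flow} starting from $E_0$ and $0<t<\delta$, then $E_t$ contains an open, simply connected dumbbell which contains the three balls
\[
B_{r/2}(re_1),\qquad B_{r/2}(-re_1),\qquad B_{(rt)^{1/3}/2}(0).
\]
If moreover $E_0=B_r(re_1)\cup B_r(-re_1)$, then $|E_t\setminus E_0|\ge c\,t^{(n+1)/3}$.
\end{theorem}

For $n=2$ this implies \cite[Theorem 1.1]{FJM}, where the central ball has radius $t$ and the gain of area is $ct^3$. Julin and Niinikoski \cite{JN} extended that result to all dimensions, again with a neck of order $t$. Both proofs have three stages. First, a comparison principle keeps two smaller balls inside the discrete flow. Next, a competitor argument creates a neck in the first time step. Finally, the neck is shown to grow by comparison with a barrier, using the regularity of the minimizers and their Euler--Lagrange equation. The proof in \cite{JN} also uses Schwarz symmetrization and a time-dependent barrier.

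We replace the three stages by one induction. The barriers are the sets
\[
G_b=\bigcup_{|p|\le1}B_{\sqrt{p^2+b^2}-b^2}(pe_1),\qquad b=(t/2)^{1/3}.
\]
Since $G_0$ is exactly the union of the two tangent unit balls, the first time step is like any other. Since $G_b$ is a union of balls, both a calibrating vector field and a bound for the signed distance can be read off from its definition. The whole proof consists of Lemma~\ref{calib} and Section~\ref{sec3}.

Calibrations are a standard tool for this scheme, see \cite{Ch} and, for a recent use, \cite{DS}. Dumbbell barriers appear in \cite{FJM,GK,JN}, and the exponent $1/3$ was found for level-set solutions by Gulliver and Koo \cite{GK}. See also \cite{Ne} for an asymptotic analysis of the neck. What we add is the family $G_b$ together with its calibration.

\subsection{Stationary sets}
Let $f\equiv c_0>0$. A set $E_0$ is \emph{stationary} if every flat flow starting from it satisfies $|E_t\Delta E_0|=0$ for all $t>0$.

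\begin{theorem}[{\cite[Theorem 1.2]{FJM}}]\label{thm2}
A bounded set of finite perimeter $E_0\subset\R^2$ is stationary for $f\equiv c_0>0$ if and only if, up to a null set, it is a finite union of disks $B_{1/c_0}(x_i)$ with $|x_i-x_j|>2/c_0$ for $i\ne j$.
\end{theorem}

The version in $\R^n$ is proved in \cite{JN} by means of \cite{DM}. We deduce the planar statement from Theorem~\ref{thm1} and the next result.

\subsection{Long time behavior}
Suppose now that for some $c_0>0$
\begin{equation}\label{f2}
\int_0^\infty|f(t)-c_0|^2\,dt<\infty .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.3]{FJM}}]\label{thm3}
Assume \eqref{f1} and \eqref{f2}. Let $(E_t)_t$ be a flat flow starting from a bounded set of finite perimeter in $\R^2$, with $\sup_{t>0}|E_t|<\infty$. Then there are an integer $N\ge0$ and sets $F_t$, each a union of $N$ disjoint open disks of radius $1/c_0$, such that
\[
\lim_{t\to\infty}\ \sup_{z\in E_t\Delta F_t}\operatorname{dist}(z,\pa F_t)=0 .
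\]
\end{theorem}

The case $N=0$ means that $E_t$ is eventually empty. We keep the strategy of \cite{FJM}, which is to find times when the curvature is almost constant and to bridge the gaps between them with barriers. However, we need no density estimates or covering arguments, and no monotonicity argument for the number of disks.

Tangent disks do occur as limits. For the example given in \cite{FJM}, we replace the Bonnesen symmetrization of the discrete flow by a maximum principle.

\begin{theorem}[{\cite[Theorem 1.4]{FJM}}]\label{thm4}
Let $a>1$, $\rho=a^{-1/2}$ and $K=\{(x,y)\in\R^2:a^2x^2+y^2<1\}$. The area preserving curvature flow starting from $(K-\rho e_1)\cup(K+\rho e_1)$ is classical for all times and converges exponentially fast to $B_\rho(-\rho e_1)\cup B_\rho(\rho e_1)$.
\end{theorem}

\section{Notation and preliminary results}\label{sec2}

We write $B_r(w)$ for an open ball, $P(E)$ for the perimeter and $|E|$ for the measure of $E\subset\R^n$. Basic facts on sets of finite perimeter are taken from \cite{Ma}. The evolving sets are identified with their points of density one. The signed distance $\bar d_E(z)=\operatorname{dist}(z,E)-\operatorname{dist}(z,\R^n\setminus E)$ decreases when $E$ grows. Hence, for $R>0$,
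\begin{equation}\label{dist}
B_R(w)\subset E\quad\Longrightarrow\quad \bar d_E(z)\le|z-w|-R\quad\text{for all }z\in\R^n .
\end{equation}

Fix a time step $h>0$ and let $f_k$ be the mean of $f$ on $(kh,(k+1)h)$. Starting from a bounded set of finite perimeter $E^0=E_0$, let $E^{k+1}$ be any minimizer of
\[
\mathcal F_k(F)=P(F)+\int_F g_k\,dz,\qquad g_k=\frac{\bar d_{E^k}}h-f_k .
\]
If $E^k$ is empty, so is $E^{k+1}$. Set $E^h_t=E^k$ for $(k-1)h<t\le kh$. A family $(E_t)_t$ is a \emph{flat flow} if, along some sequence $h\to0$, we have $|E^h_t\Delta E_t|\to0$ for every $t>0$. In this case $(r^{-1}E_{r^2t})_t$ is a flat flow with forcing $rf(r^2t)$. Throughout we set
\[
\Lambda=2n+C_0+1 .
\]

The following is the usual calibration argument.

\begin{lemma}\label{calib}
Let $G$ be a bounded open set with $C^1$ boundary. Let $X$ be a Lipschitz vector field on $\overline G$ such that $|X|\le1$ and $X$ is the outer unit normal on $\pa G$.
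\begin{itemize}
\item[(i)] If $\Div X+g_k<0$ a.e.\ in $G$, then $G\subset E^{k+1}$.
\item[(ii)] If $\Div X-g_k<0$ a.e.\ in $G$, then $G\cap E^{k+1}=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $E=E^{k+1}$. The divergence theorem gives $P(G)=\int_G\Div X\,dz$ and $P(E\cap G)\ge\int_{E\cap G}\Div X\,dz$. By minimality and the inequality $P(E\cup G)+P(E\cap G)\le P(E)+P(G)$,
\[
0\le\mathcal F_k(E\cup G)-\mathcal F_k(E)\le P(G)-P(E\cap G)+\int_{G\setminus E}g_k\,dz\le\int_{G\setminus E}(\Div X+g_k)\,dz .
\]
In case (i) this forces $|G\setminus E|=0$, and so $G\subset E$ because $G$ is open. For (ii), use the competitor $E\setminus G$. This gives the same computation with $\R^n\setminus E$ and $-g_k$ in place of $E$ and $g_k$.
\end{proof}

The next lemma is not needed for Theorem~\ref{thm1}.

\begin{lemma}\label{balls}
Let $0<\rho\le1$ and $0\le(j-k)h\le\rho^2/(2\Lambda)$. If $B_\rho(w)$ is contained in $E^k$, then $B_{\rho-(j-k)h\Lambda/\rho}(w)$ is contained in $E^j$. The same holds with both sets replaced by their complements. In particular,
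\begin{equation}\label{speed}
|\bar d_{E^k}|<\rho\qquad\text{on }(E^j\Delta E^k)\cup\pa E^j .
\end{equation}
\end{lemma}

\begin{proof}
For $k\le i\le j$ put $R_i=\rho-(i-k)h\Lambda/\rho\ge\rho/2$. Suppose that $i<j$ and $B_{R_i}(w)\subset E^i$. On $B_{R_{i+1}}(w)$ take $X=(z-w)/R_{i+1}$. By \eqref{dist},
\[
\Div X+g_i\le\frac{2n}\rho-\frac\Lambda\rho+C_0<0 ,
\]
so $B_{R_{i+1}}(w)\subset E^{i+1}$ by Lemma~\ref{calib}(i). For the complements use Lemma~\ref{calib}(ii). To obtain \eqref{speed}, apply this at each point $w$ with $|\bar d_{E^k}(w)|\ge\rho$.
\end{proof}

\section{The barrier and proof of Theorem \ref{thm1}}\label{sec3}

Write $z=(x,y)\in\R\times\R^{n-1}$. For $0\le b\le1/2$ define
\[
R_b(p)=\sqrt{p^2+b^2}-b^2,\qquad G_b=\bigcup_{|p|\le1}B_{R_b(p)}(pe_1).
\]
Then $G_0=B_1(e_1)\cup B_1(-e_1)$, and
\begin{equation}\label{radii}
R_b(p)\ge b-b^2\ge b/2,\qquad R_b(\pm1)\ge1/2 .
\end{equation}
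In the plane, $G_b$ consists of two disks joined by arcs of radius $b^2$ centered at $(0,\pm b)$. To motivate this choice, note that the gap in $G_0$ at height $b$ has width about $b^2$. A neck of that height should therefore move with speed about $b^{-2}$, which makes $b^3$ linear in time.

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
By scaling we may assume that $r=1$.

\smallskip
\emph{Step 1: the vector field.} Fix $0<b\le1/2$. The function
\[
p\mapsto|z-pe_1|^2-R_b(p)^2=|z|^2-b^2-b^4+2\big(b^2\sqrt{p^2+b^2}-px\big)
\]
is strictly convex. Let $\Phi(z)$ be its minimum over $[-1,1]$, so that $G_b=\{\Phi<0\}$. With $x_b=b^2/\sqrt{1+b^2}$, the minimum point $p=p(x)$ is determined by
\begin{equation}\label{p}
\frac{b^2p}{\sqrt{p^2+b^2}}=x\quad\text{if }|x|\le x_b,\qquad\qquad p=\operatorname{sign}x\quad\text{if }|x|\ge x_b .
\end{equation}
It is a Lipschitz function of $x$. Hence $\Phi$ is $C^1$, with $\nabla\Phi=2(z-p(x)e_1)$. Define
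\[
X(z)=\frac{z-p(x)e_1}{R_b(p(x))}.
\]
Then $|X|<1$ in $G_b$, while on $\{\Phi=0\}$ the field $X$ is a unit vector and a positive multiple of $\nabla\Phi$. Thus $\pa G_b$ is $C^1$ and $X$ is admissible in Lemma~\ref{calib}.

For $|x|<x_b$, equation \eqref{p} gives $x-p=-R_b(p)\,x/b^2$, that is,
\[
X=\Big(-\frac x{b^2},\ \frac y{R_b(p(x))}\Big).
\]
For $|x|>x_b$ we have $X=(z\mp e_1)/R_b(1)$. Therefore, by \eqref{radii},
\begin{equation}\label{div}
\Div X\le-\frac1{b^2}+\frac{2(n-1)}b\quad\text{if }|x|<x_b,\qquad\quad\Div X\le2n\quad\text{if }|x|>x_b .
\end{equation}

\smallskip
\emph{Step 2: the induction.} Let $b_k=(kh/2)^{1/3}$. We claim that
\begin{equation}\label{claim}
G_{b_k}\subset E^k\qquad\text{whenever }b_k\le\frac1{6\Lambda}.
\end{equation}
For $k=0$ this is the hypothesis. Assume it for $k$, and write $a=b_k$ and $b=b_{k+1}\le1/(6\Lambda)$. Since $b^3-a^3=h/2$, we have
\[
b-a\le\frac{b^3-a^3}{b^2}=\frac h{2b^2},\qquad\quad b^2-a^2\ge\frac{2(b^3-a^3)}{3b}=\frac h{3b}.
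\]
Let $z\in G_b$ with $x\ne0$, and let $p=p(x)\ne0$ be as in Step~1. Then $|z-pe_1|<R_b(p)$. The ball $B_{R_a(p)}(pe_1)$ lies in $E^k$ by the inductive hypothesis, so \eqref{dist} gives
\[
\bar d_{E^k}(z)\le R_b(p)-R_a(p).
\]
If $|x|<x_b$, we use $R_b(p)-R_a(p)\le b-a$ and \eqref{div} to get
\[
\Div X+g_k\le-\frac1{2b^2}+\frac{2(n-1)}b+C_0\le\frac{-3\Lambda+2(n-1)+C_0}b<0 .
\]
If $|x|>x_b$, then $p=\pm1$ and $R_b(1)-R_a(1)\le-(b^2-a^2)/2$, so that
\[
\Div X+g_k\le2n-\frac1{6b}+C_0\le2n-\Lambda+C_0<0 .
\]
Lemma~\ref{calib}(i) yields $G_b\subset E^{k+1}$, which proves \eqref{claim}.

\smallskip
\emph{Step 3: conclusion.} Let $0<t<\delta:=2(6\Lambda)^{-3}$ and $b=(t/2)^{1/3}$. As $h\to0$ we have $b_{\lceil t/h\rceil}\to b$. By \eqref{claim}, each point of $G_b$ then belongs to $E^h_t$ for all small $h$. Hence $|G_b\setminus E_t|=0$, and so $G_b\subset E_t$.

The set $G_b$ is simply connected, since the maps $(x,y)\mapsto(x,\theta y)$, $0\le\theta\le1$, contract it to a segment. It contains $B_{1/2}(\pm e_1)$. It also contains $B_s(0)$ with $s=t^{1/3}/2$, because $b-b^2\ge s$ for $b\le1/6$. Finally, $G_0=\{|z|^2<2|x|\}$, so $B_s(0)\setminus G_0$ contains
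\[
\{(x,y):|y|<s/2,\ |x|<|y|^2/2\}.
\]
This set has measure $c(n)s^{n+1}$, which gives the last assertion.
\end{proof}

\begin{remark}
For $r=1$, Lemma~\ref{balls} allows us to add the balls $B_{1-\Lambda t}(\pm e_1)$ to the dumbbell, which stays simply connected. This recovers the precise form of \cite[Theorem 1.1]{JN}.
\end{remark}

\section{Proofs of Theorems \ref{thm2}, \ref{thm3} and \ref{thm4}}

From now on $n=2$, and by scaling $c_0=1$. We take $h$ small, depending on $C_0$. By \eqref{speed}, the sets $E^h_t$ with $t\le T$ lie in a ball independent of $h$.

We use the classical regularity theorem for almost minimizers of the perimeter \cite[Theorems 26.5 and 28.1]{Ma}. Together with the Euler--Lagrange equation it gives the following: a bounded planar minimizer of $P(F)+\int_Fg\,dz$, with $g$ Lipschitz, is an open set with $C^2$ boundary and curvature $\kappa=-g$. Thus
\begin{equation}\label{EL}
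\kappa=f_k-\frac{\bar d_{E^k}}h\qquad\text{on }\pa E^{k+1}.
\end{equation}
We write
\[
P_k=P(E^k),\qquad D_k=\int_{E^{k+1}\Delta E^k}|\bar d_{E^k}|\,dz,\qquad\gamma_k=|f_k-1| .
\]
The two inequalities below are known up to constants. They are usually derived from density estimates and coverings, see \cite{LS} and \cite[Proposition 3.4 and Lemma 3.6]{MSS}. We obtain the first from a Caccioppoli-type test function and the second from normal coordinates.

\begin{lemma}\label{two}
There is $c=c(C_0)>0$ such that, for $k\ge1$ and $0<l\le c\sqrt h$,
\begin{equation}\label{twoeq}
\int_{\pa E^{k+1}}\bar d_{E^k}^{\,2}\,d\Ha^1\le3D_k,\qquad\quad|E^{k+1}\Delta E^k|\le4lP_k+\frac{D_k}l .
\end{equation}
\end{lemma}

\begin{proof}
Write $E=E^{k+1}$ and $d=\bar d_{E^k}$, with positive and negative parts $d_\pm$. Let $u=1-\eps d_+^2$ in $E$ and $u=\eps d_-^2$ outside $E$. Here $\eps>0$ is so small that $\eps d^2\le1$ on $E\cup E^k$. Then $0\le u\le1$, and the coarea formula gives
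\[
|Du|(\R^2)+\int_{\R^2} g_ku\,dz=\int_0^1\mathcal F_k(\{u>s\})\,ds\ge\mathcal F_k(E).
\]
The jump of $u$ across $\pa E$ is $1-\eps d^2$. Away from $\pa E$ we have $|\nabla u|\le2\eps|d|\chi_{E\Delta E^k}$. Cancelling $\mathcal F_k(E)$ and dividing by $\eps$, we obtain
\[
\int_{\pa E}d^2\,d\Ha^1\le\int_{E\Delta E^k}(2-g_kd)\,|d|\,dz .
\]
Since $-g_kd=f_kd-d^2/h\le hC_0^2/4\le1$, the first inequality follows.

Next, \eqref{speed} with $\rho=\sqrt{2\Lambda h}$ and \eqref{EL} give $|\kappa|\le1/(c\sqrt h)$ on $\pa E^k$. The set $\{|d|<l\}$ is covered by the points $w+s\nu(w)$, where $w\in\pa E^k$, $\nu$ is the outer normal and $|s|<l$. This parametrization has Jacobian $|1+s\kappa|\le2$, so $|\{|d|<l\}|\le4lP_k$. The rest of $E\Delta E^k$ has measure at most $D_k/l$.
\end{proof}

\begin{proposition}\label{diss}
Assume that $|E^k|\le M$ for $1\le k\le m$ and that $\int_0^{mh}|f-1|^2\,dt\le M$. Then
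\[
\max_{1\le k\le m}P_k+\frac1h\sum_{k=1}^{m-1}D_k+\int_h^{mh}\|\kappa-1\|_{L^1(\pa E^h_t)}^2\,dt\le C,
\]
where $C$ depends only on $M$, $C_0$ and $E_0$.
\end{proposition}

\begin{proof}
Set $Q_k=P_k-|E^k|+M$, so that $Q_k\ge P_k$ for $1\le k\le m$. The inequality $\mathcal F_k(E^{k+1})\le\mathcal F_k(E^k)$ implies
\[
Q_{k+1}+\frac{D_k}h\le Q_k+\gamma_k|E^{k+1}\Delta E^k| .
\]
For $k=0$ this gives $Q_1\le C$. For $1\le k<m$ we apply \eqref{twoeq} with $l=2h\gamma_k$, unless $\gamma_k=0$, and find
\[
Q_{k+1}+\frac{D_k}{2h}\le(1+8h\gamma_k^2)\,Q_k .
\]
By Jensen's inequality, $h\sum_{k<m}\gamma_k^2\le M$. Hence $Q_k\le e^{8M}Q_1$, and summing over $k$ gives $\sum_{k=1}^{m-1}D_k\le Ch$. Finally, by \eqref{EL} and \eqref{twoeq},
\[
\|\kappa-1\|_{L^1(\pa E^{k+1})}\le\gamma_kP_{k+1}+\frac1h\sqrt{3P_{k+1}D_k}.
\]
It remains to square, multiply by $h$ and sum.
\end{proof}

\begin{remark}\label{compact}
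On a bounded time interval the proposition applies to any $f$ satisfying \eqref{f1}, with $M$ depending on the interval. Summing the second inequality in \eqref{twoeq} over $j$ steps, with $l=c\sqrt{h/j}$, gives
\[
|E^h_t\Delta E^h_s|\le C_T\sqrt{|t-s|+h}\qquad\text{for }0<s,t\le T .
\]
By compactness in $BV$ and the Arzel\`a--Ascoli argument, flat flows exist. Moreover, the convergence in their definition is uniform on $(0,T]$.
\end{remark}

We need only the following simple form of the quantitative Alexandrov theorem of \cite{FJM}.

\begin{lemma}\label{alex}
Let $E\subset\R^2$ be a bounded open set with $C^2$ boundary and $\|\kappa-1\|_{L^1(\pa E)}\le\eps<1$. Then there are points $x_1,\dots,x_N$, with $|x_i-x_j|\ge2-2\eps$ for $i\ne j$, such that
\[
\bigcup_iB_{1-\eps}(x_i)\subset E\subset\bigcup_iB_{1+\eps}(x_i).
\]
\end{lemma}

\begin{proof}
The boundary of a hole would have total curvature $-2\pi$, whereas each boundary curve has total curvature at least $-\eps$. So $E$ is the disjoint union of the regions enclosed by its boundary curves $\Gamma_1,\dots,\Gamma_N$. Along $\Gamma_i$, the arclength derivative of $z-\nu(z)$ has modulus $|1-\kappa|$. Hence there is $x_i$ with $|z-x_i-\nu(z)|\le\eps$ on $\Gamma_i$. It follows that $1-\eps\le|z-x_i|\le1+\eps$ on $\Gamma_i$. It also follows that $\Gamma_i$ winds once around $x_i$, since $\nu$ winds once around the origin. The region enclosed by $\Gamma_i$ therefore lies between $B_{1-\eps}(x_i)$ and $B_{1+\eps}(x_i)$.
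\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
Let $h\to0$ along the sequence defining the flat flow. Choose $M$ larger than both $\sup_t|E_t|$ and the integral in \eqref{f2}. By Remark~\ref{compact}, for each $T$ we have $|E^h_t|\le M$ on $(0,T]$ once $h$ is small. Proposition~\ref{diss} and Fatou's lemma then show that
\[
\omega(t):=\liminf_{h\to0}\|\kappa-1\|_{L^1(\pa E^h_t)}\quad\text{belongs to }L^2(0,\infty).
\]

Fix a small $\eps>0$ and put $\tau=\eps^2/(6\Lambda)$. There is $T_\eps$ such that, for every $t\ge T_\eps$, some $s\in(t-\tau,t)$ satisfies $\omega(s)<\eps$. Along a subsequence, Lemma~\ref{alex} applies to $E^h_s$. The area bound gives $N\le M$, and the centers stay bounded as $h\to0$. We may thus assume that $N$ is constant and that the centers converge. Applying \eqref{speed} with $\rho=\eps$ and letting $h\to0$, we obtain points with $|x_i-x_j|\ge2-2\eps$ for $i\ne j$ and
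\begin{equation}\label{sandwich}
\bigcup_{i=1}^NB_{1-2\eps}(x_i)\subset E_\sigma\subset\bigcup_{i=1}^N\overline B_{1+2\eps}(x_i)\qquad\text{for all }\sigma\in[t,t+\tau].
\end{equation}
If $\eps$ is small in terms of $M$, then $N$ is the integer nearest to $|E_\sigma|/\pi$ for all these $\sigma$. As the intervals $[t,t+\tau]$ overlap, this nearest integer is constant for $\sigma\ge T_\eps$. Hence $N$ depends neither on $t$ nor on $\eps$.

It remains to make the unit disks disjoint. Join two centers when their distance is less than $3$, and dilate each resulting cluster by the factor $1/(1-\eps)$ about one of its points. Each center moves by at most $6N\eps\le1/2$, so the new centers are at mutual distance at least $2$. By \eqref{sandwich}, the union $F$ of the unit disks around them satisfies
\[
\operatorname{dist}(z,\pa F)\le(6N+2)\eps\qquad\text{for all }z\in E_t\Delta F .
\]
The theorem follows by letting $\eps=\eps(t)$ tend to zero so slowly that $t\ge T_{\eps(t)}$.
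\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Let $E_0$ be stationary. Theorem~\ref{thm3} applies to the constant flat flow and gives $|E_0\Delta F_t|\to0$. Since $E_0$ is bounded, the centers of the disks converge along a sequence of times. Hence $E_0$ is a finite union of disjoint unit disks, up to a null set. Suppose that two of them are tangent at $z_0$. The other disks are then at positive distance from $z_0$, so $E_0$ misses a set of positive measure in every neighborhood of $z_0$. But Theorem~\ref{thm1} says that $E_t$ contains such a neighborhood for small $t$, a contradiction.

Conversely, let $E_0$ be a finite union of unit disks with disjoint closures. Choose a smooth, compactly supported field $X$ with $|X|\le1$ and $X=\nabla\bar d_{E_0}$ near $\pa E_0$. Then $\Div X=1$ on $\pa E_0$, so $|\Div X-1|\le L|\bar d_{E_0}|$ for some $L$. For every competitor $F$, the divergence theorem gives
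\[
\mathcal F_0(F)-\mathcal F_0(E_0)\ge\int_{\R^2}(\chi_F-\chi_{E_0})\Big(\Div X-1+\frac{\bar d_{E_0}}h\Big)dz\ge\Big(\frac1h-L\Big)\int_{F\Delta E_0}|\bar d_{E_0}|\,dz .
\]
For $h<1/L$ the set $E_0$ is thus the only minimizer, and $E^k=E_0$ for all $k$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm4}}]
As in \cite{FJM}, we start from the classical theorem on convex initial data \cite{Ga,Hu}. It says that the area preserving flow $V=-\kappa+\bar\kappa(t)$ starting from $K$, where $\bar\kappa$ is the average curvature, has a unique smooth solution $(K_t)_{t\ge0}$. This solution has positive curvature and converges exponentially fast to a disk of area $|K|=\pi\rho^2$. By uniqueness, $K_t$ is symmetric about both axes, so the limit is $B_\rho(0)$.

The support function $u(\theta,t)$ of $K_t$ satisfies $u_t=\bar\kappa(t)-(u+u_{\theta\theta})^{-1}$. Hence $v=u_\theta$ solves
\[
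v_t=\kappa^2(v_{\theta\theta}+v).
\]
By symmetry, $v=0$ at $\theta=0$ and $\theta=\pi/2$. Since $a>1$, we have $v(\cdot,0)>0$ on $(0,\pi/2)$, and the strong maximum principle preserves this for all $t$. Thus $u(\cdot,t)$ is nonconstant and attains its minimum at $\theta=0$. So $K_t$ strictly contains $B_{u(0,t)}(0)$, and comparing areas gives $u(0,t)<\rho$. The translates $K_t\pm\rho e_1$ therefore have disjoint closures for all $t$. They have the same average curvature, so their union is the required flow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ATW} F. Almgren, J. E. Taylor, L. Wang, \emph{Curvature-driven flows: a variational approach}, SIAM J. Control Optim. 31 (1993), 387--438.

\bibitem{BP} G. Bellettini, M. Paolini, \emph{Two examples of fattening for the curvature flow with a driving force}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. 5 (1994), 229--236.

\bibitem{Bra} K. A. Brakke, \emph{The motion of a surface by its mean curvature}, Princeton University Press, 1978.

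\bibitem{Ch} A. Chambolle, \emph{An algorithm for mean curvature motion}, Interfaces Free Bound. 6 (2004), 195--218.

\bibitem{CGG} Y.-G. Chen, Y. Giga, S. Goto, \emph{Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations}, J. Differential Geom. 33 (1991), 749--786.

\bibitem{DS} D. De Gennaro, S. Stuvard, \emph{The Brakke-BV structure of flat flows}, arXiv:2610.15511.

\bibitem{DM} M. G. Delgadino, F. Maggi, \emph{Alexandrov's theorem revisited}, Anal. PDE 12 (2019), 1613--1642.

\bibitem{DLN} N. Dirr, S. Luckhaus, M. Novaga, \emph{A stochastic selection principle in case of fattening for curvature flow}, Calc. Var. Partial Differential Equations 13 (2001), 405--425.

\bibitem{ES} L. C. Evans, J. Spruck, \emph{Motion of level sets by mean curvature I}, J. Differential Geom. 33 (1991), 635--681.

\bibitem{FJM} N. Fusco, V. Julin, M. Morini, \emph{Stationary sets and asymptotic behavior of the mean curvature flow with forcing in the plane}, arXiv:2004.07734.

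\bibitem{Ga} M. Gage, \emph{On an area-preserving evolution equation for plane curves}, Contemp. Math. 51 (1986), 51--62.

\bibitem{GK} R. Gulliver, Y. Koo, \emph{Sharp growth rate for generalized solutions evolving by mean curvature plus a forcing term}, J. Reine Angew. Math. 538 (2001), 1--24.

\bibitem{Hu} G. Huisken, \emph{The volume preserving mean curvature flow}, J. Reine Angew. Math. 382 (1987), 35--48.

\bibitem{JN} V. Julin, J. Niinikoski, \emph{Stationary sets of the mean curvature flow with a forcing term}, Adv. Calc. Var., doi:10.1515/acv-2021-0019; arXiv:2011.13666.

\bibitem{LS} S. Luckhaus, T. Sturzenhecker, \emph{Implicit time discretization for the mean curvature flow equation}, Calc. Var. Partial Differential Equations 3 (1995), 253--271.

\bibitem{Ma} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{MSS} L. Mugnai, C. Seis, E. Spadaro, \emph{Global solutions to the volume-preserving mean-curvature flow}, Calc. Var. Partial Differential Equations 55 (2016), Art. 18.

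\bibitem{Ne} L. Neville, \emph{Coalescence via mean curvature flow}, arXiv:2612.06000.

\end{thebibliography}

\end{document}
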